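\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\Re{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\li}{li}

\title[Bohr's condition and the Riemann hypothesis]{A short construction of Beurling systems with Bohr's condition and the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broucke, Kouroupis, and Perfekt showed that a Beurling system with a finite abscissa of convergence can be made to satisfy Bohr's condition by a small perturbation of its primes. They also constructed a system which satisfies Bohr's condition and the Riemann hypothesis, and which has $\li(x)+O(1)$ primes and $ax+O(x^{1/2+\eps})$ integers up to $x$. We give short, self-contained proofs of these results. Bohr's condition follows in every case from one union bound. The integers are counted by a real-variable induction on moments, with no use of exponential sums, large deviation inequalities, or Perron inversion.
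\end{abstract}
\maketitle

\section{Introduction}
Let $1<q_1<q_2<\dotsb$ be real numbers which tend to infinity and have rationally independent logarithms. We call $q=\{q_n\}_{n\ge1}$ a system of Beurling primes \cite{BE37,DZ16}. Its integers $1=\nu_1<\nu_2<\dotsb$ are the finite products of the $q_n$, and we write
\[
\pi_q(x)=\sum_{q_n\le x}1,\qquad N_q(x)=\sum_{\nu_n\le x}1,\qquad
\zeta_q(s)=\sum_{n\ge1}\nu_n^{-s}=\prod_{n\ge1}(1-q_n^{-s})^{-1}.
\]
The system satisfies \emph{Bohr's condition} if, for some $c_1,c_2>0$,
\begin{equation}\label{BC}
\log\nu_{n+1}-\log\nu_n\ge c_1\nu_{n+1}^{-c_2},\qquad n\ge1.
\end{equation}
The interest of \eqref{BC} comes from a theorem of Bohr \cite{BOH13}. Under this condition, a somewhere convergent series $\sum b_n\nu_n^{-s}$ which continues to a bounded analytic function on $\{\Re s>\theta\}$ converges uniformly on every smaller half-plane.

Motivated by Hardy spaces of Dirichlet series, Broucke, Kouroupis, and Perfekt \cite{BKP} proved the following three theorems. The first two say that systems satisfying \eqref{BC} are plentiful.

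\begin{theorem}\label{finite}
Let $N\ge1$. For almost every $(q_1,\dots,q_N)\in(1,\infty)^N$, adjoining $q_1,\dots,q_N$ to the ordinary primes gives a Beurling system which satisfies \eqref{BC}.
\end{theorem}

\begin{theorem}\label{perturb}
Let $q$ be an increasing sequence with $q_1>1$ for which $\zeta_q$ has a finite abscissa of convergence, and let $A>0$. Then some system of Beurling primes $\tilde q$ satisfies \eqref{BC} and $|q_n-\tilde q_n|\le q_n^{-A}$ for all $n\ge1$.
\end{theorem}

The third was used in \cite{BKP} to disprove a conjecture of Helson \cite{HEL69}. We normalize the logarithmic integral as
\[
\li(x)=\int_1^x\frac{1-u^{-1}}{\log u}\,du.
\]

\begin{theorem}\label{RH}
There is a system of Beurling primes $q$ with the following properties.
\begin{enumerate}[$(i)$]
\item $\zeta_q$ continues analytically to $\{\Re s>1/2\}$, apart from a simple pole at $s=1$.
\item $\zeta_q(s)\ne0$ for $\Re s>1/2$.
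\item $\pi_q(x)=\li(x)+O(1)$.
\item For some $a>0$ and every $\eps>0$, $N_q(x)=ax+O_\eps(x^{1/2+\eps})$.
\item Bohr's condition \eqref{BC} holds.
\end{enumerate}
\end{theorem}

In Section 2 we give simpler proofs of all three theorems. There are two changes of method.

The main one concerns $(iv)$. The established route goes back to Diamond, Montgomery, and Vorhauer \cite{DMV06} and Zhang \cite{ZHA07}. It was refined by Broucke and Vindas \cite{BV21}, on whose work both \cite{BKP} and the later constructions in \cite{BDR} rely. One bounds the random sums $\sum_{q_n\le x}q_n^{-it}$ on a grid of points $(x,t)$ by a large deviation inequality, extends the bound to all $x$ and $t$, deduces an estimate for $\zeta_q$ on vertical lines, and returns to $N_q$ by Perron inversion. We keep the random primes of \cite{BV21} but need none of these four steps. The continuous prime distribution $d\li$ has exactly $x$ integers up to $x\ge1$. We replace its pieces of unit mass by random primes, one at a time, and follow the error in the integer count. To first order each replacement has mean zero. It therefore multiplies the moments of the error, measured against $x^\sigma$, by at most $1+O(q_n^{-2\sigma})$, and these factors have a finite product when $\sigma>1/2$.

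The other change concerns \eqref{BC}. In \cite{BKP} each prime is kept away from the roots of ratios of earlier integers. Theorem~\ref{perturb} then requires an induction with uniform constants and a separate treatment of the small primes, while Theorem~\ref{RH} requires a further argument in which exceptional primes are deleted. We instead choose all the primes at once and observe that the logarithm of a ratio of integers is a linear form in independent random variables. One lemma then serves for all three theorems.

Several of the ideas are borrowed. Summing the measures of bad sets is the easy half of metric Diophantine approximation. It underlies the arguments of \cite{BKP}, and Ruzsa \cite[Theorem 3]{RU23} uses it in logarithmic coordinates to adjoin one generator to a separated system. Replacing one factor at a time is in the spirit of Lindeberg's method \cite{LI22}, and the moment induction is modeled on the usual proof of Bonami's inequality \cite[Section 9.1]{OD14}. Our contribution is to apply it directly to the counting function.

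In Section 3 we show that the same induction gives a sharper form of $(iv)$, the Lindel\"of hypothesis for $\zeta_q$, and the convergence statement needed for the counterexample to Helson's conjecture.

\subsection*{Notation}
The letter $C$ stands for an absolute constant, not always the same, and any dependence on parameters is displayed. Constants in almost sure estimates may depend on the outcome. A multi-index $\alpha$ is a finitely supported sequence of non-negative integers, and $q^\alpha=\prod_n q_n^{\alpha_n}$.

We use multiplicative convolution of real measures on $[1,\infty)$, as in \cite[Chapters 2--3]{DZ16}. Thus $\delta_u*\delta_v=\delta_{uv}$ for point masses, and $\exp^*\mu=\delta_1+\mu+\mu*\mu/2!+\dotsb$. For a function $g$ on $(0,\infty)$ we put
\[
(g*\mu)(x)=\int g(x/u)\,d\mu(u),\qquad
\widehat\mu(s)=\int u^{-s}\,d\mu(u),\qquad
\norm{\mu}_\sigma=\int u^{-\sigma}\,d|\mu|(u).
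\]
The measures with $\norm{\mu}_\sigma<\infty$ form a commutative Banach algebra, on which the Mellin transform $\mu\mapsto\widehat\mu$ is multiplicative and injective.

\section{Proof of the main results}

\begin{lemma}\label{separation}
Let $y_n>1$ satisfy $\sum_n y_n^{-\sigma}<\infty$ for some $\sigma>0$, and let $q_n\ge y_n$ be independent random variables. Let $K>0$ and $B\ge0$, and suppose that $\log q_n$ has a density bounded by $Ky_n^B$ for every $n$ in a set $J$. Then almost surely there is $c>0$ such that
\begin{equation}\label{sep}
|\log q^\alpha-\log q^\beta|\ge c\max(q^\alpha,q^\beta)^{-B-2\sigma}
\end{equation}
for all multi-indices $\alpha,\beta$ which differ at some $n\in J$.
\end{lemma}

\begin{proof}
Fix such $\alpha$, $\beta$, $n$, and put $h=\max(y^\alpha,y^\beta)$, so that $y_n\le h\le\max(q^\alpha,q^\beta)$. Given all the variables other than $q_n$, the difference $\log q^\alpha-\log q^\beta$ is a constant plus a non-zero integer multiple of $\log q_n$. Its density is therefore at most $Kh^B$, and \eqref{sep} fails with probability at most
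\[
2ch^{-B-2\sigma}\cdot Kh^B\le 2cK(y^\alpha y^\beta)^{-\sigma}.
\]
The sum of the right-hand side over all $\alpha,\beta$ is $2cK\prod_n(1-y_n^{-\sigma})^{-2}$, which tends to $0$ with $c$.
\end{proof}

When \eqref{sep} holds for all $\alpha\ne\beta$, it gives both the rational independence of the $\log q_n$ and Bohr's condition.

\begin{proof}[\textbf{Proof of Theorem~\ref{finite}}]
Fix an integer $m\ge2$ and choose $\log q_1,\dots,\log q_N$ independently and uniformly in $[1/m,m]$. Let $q_{N+1},q_{N+2},\dots$ be the ordinary primes. Lemma~\ref{separation} applies with $J=\{1,\dots,N\}$, $B=0$, and $\sigma=2$, taking $y_n=e^{1/m}$ on $J$ and $y_n=q_n$ elsewhere. If $\alpha\ne\beta$ agree on $J$, then $q^\alpha/q^\beta=k/l$ for distinct positive integers $k\le q^\alpha$ and $l\le q^\beta$, and $|\log(k/l)|\ge1/\max(k,l)$. So \eqref{sep} holds for these pairs too, provided that $c\le1$. Finally, let $m\to\infty$.
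\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{perturb}}]
We may assume that $A\ge1$. The function $\phi(x)=x+x^{-A}/A$ is increasing on $[1,\infty)$. Choose $q_n'$ independently and uniformly in $[q_n,\phi(q_n)]$. The density of $\log q_n'$ is at most $Aq_n^A\phi(q_n)\le2Aq_n^{A+1}$. By Lemma~\ref{separation}, with $y_n=q_n$ and $J=\mathbb N$, the increasing rearrangement $\tilde q$ of $q'$ is almost surely a Beurling system satisfying \eqref{BC}. Since $q_j'\ge q_n$ for $j\ge n$ and $q_j'\le\phi(q_n)$ for $j\le n$, we have $q_n\le\tilde q_n\le\phi(q_n)\le q_n+q_n^{-A}$.
\end{proof}

For Theorem~\ref{RH} we use the random model of \cite{BV21,BKP}. Let $x_n=\li^{-1}(n)$ for $n\ge0$, and let $\ell_n$ be the restriction of $d\li$ to $[x_n,x_{n+1})$. This is a probability measure. Choose $q_1,q_2,\dots$ independently, $q_n$ having law $\ell_n$. The substitution $u=e^v$ and Frullani's integral give
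\begin{equation}\label{frullani}
\sum_{n\ge0}\widehat{\ell}_n(s)=\int_0^\infty\frac{e^{-(s-1)v}-e^{-sv}}{v}\,dv=\log\frac{s}{s-1},\qquad\Re s>1.
\end{equation}
In particular, since $x_{n+1}^{-\sigma}\le\widehat\ell_n(\sigma)$,
\begin{equation}\label{summable}
\sum_{n\ge1}x_n^{-\sigma}\le\log\frac{\sigma}{\sigma-1},\qquad\sigma>1.
\end{equation}

Removing the piece $\ell_n$ from the primes and inserting $q_n$ in its place amounts to convolving the integers with
\[
\rho_n=(\delta_1+\delta_{q_n}+\delta_{q_n^2}+\dotsb)*\exp^*(-\ell_n),\qquad n\ge1.
\]
The piece $\ell_0$ is only removed, so we set $\rho_0=\exp^*(-\ell_0)$. Let $\sigma>1/2$ and $n\ge1$. Both $\norm{\delta_{q_n}}_\sigma$ and $\norm{\ell_n}_\sigma$ are at most $r=x_n^{-\sigma}\le x_1^{-1/2}<1$. Multiplying out the two series, we find that
\begin{equation}\label{expansion}
\rho_n=\delta_1+(\delta_{q_n}-\ell_n)+\tau_n,\qquad
\norm{\tau_n}_\sigma\le\frac{e^r}{1-r}-1-2r\le Cx_n^{-2\sigma}.
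\end{equation}
The middle term has mean zero. This is the only cancellation used in the next lemma.

\begin{lemma}\label{moments}
Let $\sigma>1/2$, let $p\ge2$ be an even integer, and let $g$ be a real Borel function with $|g(x)|\le x^\sigma$ for $x>0$. Then $g_n=g*\rho_0*\dots*\rho_n$ satisfies
\[
\E\,|g_n(x)|^p\le C(p,\sigma)\,x^{p\sigma},\qquad x>0,\quad n\ge0.
\]
\end{lemma}

\begin{proof}
Put $m_n=\sup_{x>0}x^{-\sigma}(\E\,|g_n(x)|^p)^{1/p}$, so that $m_0\le\norm{\rho_0}_\sigma\le e$. Fix $n\ge1$ and $x>0$, and let $r=x_n^{-\sigma}$. By \eqref{expansion}, $g_n(x)=X+Y+Z$, where
\[
X=g_{n-1}(x),\qquad Y=\bigl(g_{n-1}*(\delta_{q_n}-\ell_n)\bigr)(x),\qquad Z=(g_{n-1}*\tau_n)(x).
\]
The function $g_{n-1}$ depends only on $q_1,\dots,q_{n-1}$, and the two measures depend only on $q_n$. Minkowski's integral inequality, applied with $q_n$ fixed, shows that the $L^p$ norms of $X$, $Y$, $Z$ are at most $m_{n-1}x^\sigma$ times $1$, $2r$, $Cr^2$, respectively. Integrating first in $q_n$, whose law is $\ell_n$, we also see that $\E\,X^{p-1}Y=0$.

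Now expand $\E(X+Y+Z)^p$. The term $p\,\E\,X^{p-1}Y$ vanishes, and we bound every other term by H\"older's inequality. This gives
\begin{equation}\label{recursion}
m_n^p\le m_{n-1}^p\bigl((1+2r+Cr^2)^p-2pr\bigr)\le m_{n-1}^p\bigl(1+C(p)x_n^{-2\sigma}\bigr).
\end{equation}
The product of these factors converges by \eqref{summable}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{RH}}]
We show that $q$ almost surely has all five properties. Since $x_n\le q_n<x_{n+1}$, the sequence is increasing and $|\pi_q(x)-\li(x)|\le2$, which is $(iii)$.

The variable $\log q_n$ has density $(e^v-1)/v$ on $[\log x_n,\log x_{n+1})$, and this lies between $1$ and $e^v$. The lower bound shows that the interval has length at most $1$, so the density is at most $x_{n+1}\le ex_n$. By \eqref{summable} and Lemma~\ref{separation}, with $y_n=x_n$ and $J=\mathbb N$, the sequence $q$ is almost surely a Beurling system satisfying $(v)$.

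By \eqref{frullani} and the Euler product,
\[
\zeta_q(s)=\frac{s}{s-1}\,G(s),\qquad G(s)=\prod_{n\ge0}\widehat\rho_n(s),\qquad\Re s>1.
\]
The factors $\widehat\rho_0(s)=e^{-\widehat\ell_0(s)}$ and $\widehat\rho_n(s)=(1-q_n^{-s})^{-1}e^{-\widehat\ell_n(s)}$ are analytic and zero-free for $\Re s>0$. For $\sigma=\Re s>1/2$ and $n\ge1$, \eqref{expansion} gives
\[
|\widehat\rho_n(s)-1|\le\int|q_n^{-s}-u^{-s}|\,d\ell_n(u)+Cx_n^{-2\sigma}
\le|s|\int_{x_n}^{x_{n+1}}u^{-\sigma-1}\,du+Cx_n^{-2\sigma}.
\]
This is summable in $n$, locally uniformly in $s$. Hence $G$ is analytic and zero-free in $\{\Re s>1/2\}$, which proves $(i)$ and $(ii)$. In particular, the positive numbers $a_n=\widehat\rho_0(1)\dotsm\widehat\rho_n(1)$ converge to $a=G(1)>0$.

It remains to prove $(iv)$. We have $\delta_1+du=\exp^*(\sum_{k\ge0}\ell_k)$ on $[1,\infty)$, since by \eqref{frullani} both sides have Mellin transform $s/(s-1)$. Consequently,
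\begin{equation}\label{hybrid}
(\delta_1+du)*\rho_0*\dots*\rho_n
=\Bigl(\sum_{\alpha_1,\dots,\alpha_n\ge0}\delta_{q_1^{\alpha_1}\dotsm q_n^{\alpha_n}}\Bigr)*\exp^*\Bigl(\sum_{k>n}\ell_k\Bigr).
\end{equation}
On $[1,x_{n+1})$ the last factor equals $\delta_1$, so the right-hand side agrees there with $dN_q$. The distribution function of $\delta_1+du$ is $x+g(x)$, where
\[
g(x)=-x\quad\text{for }0<x<1,\qquad g(x)=0\quad\text{for }x\ge1.
\]
Evaluating \eqref{hybrid} on $[1,x]$ therefore gives
\[
N_q(x)=a_nx+g_n(x),\qquad 1\le x<x_{n+1}.
\]
Let $1/2<\sigma\le1$, so that $|g(x)|\le x^\sigma$, and let $p\ge2$ be even. Letting $n\to\infty$, we obtain from Lemma~\ref{moments} and Fatou's lemma that
\begin{equation}\label{Nmoment}
\E\,|N_q(x)-ax|^p\le C(p,\sigma)\,x^{p\sigma},\qquad x\ge1.
\end{equation}
Thus the series $\sum_{k\ge1}k^{-p\sigma-2}|N_q(k)-ak|^p$ has finite expectation, and almost surely its terms are bounded. That is, $N_q(x)-ax=O(x^{\sigma+2/p})$ for integer $x$, and hence for all $x\ge1$ because $N_q$ is monotone. Taking $\sigma=1/2+1/p$ for $p=2,4,6,\dots$ proves $(iv)$.
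\end{proof}

\section{Further discussion}
We keep the random system $q$ of the last proof and record some further consequences of Lemma~\ref{moments}.

\subsection*{The error term and the Lindel\"of hypothesis}
The dependence on $p$ and $\sigma$ in the lemma is easy to track. The inequality $e^w-w\le e^{w^2}$, with $w=p(2r+Cr^2)$, shows that the factor $(1+2r+Cr^2)^p-2pr$ in \eqref{recursion} is at most $\exp(Cp^2r^2)$. By \eqref{summable},
\begin{equation}\label{explicit}
m_n\le e\Bigl(\frac{2\sigma}{2\sigma-1}\Bigr)^{Cp},\qquad n\ge0.
\end{equation}
The resulting error term may be compared with $O(\sqrt x\exp(c(\log x)^{2/3}))$, which Perron inversion gives for a closely related system in \cite[Theorem 3.1]{BV21}.

\begin{proposition}
Almost surely,
\[
N_q(x)=ax+O\Bigl(\sqrt x\,\exp\bigl(C\sqrt{\log x\log\log x}\,\bigr)\Bigr),\qquad x\to\infty,
\]
and $\zeta_q(\sigma+it)=O_\eps(|t|^\eps)$ for $\sigma\ge1/2+\eps$, $|t|\ge1$, and every $\eps>0$.
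\end{proposition}

\begin{proof}
For a large integer $k$, take $\sigma=1/2+1/\log k$ and $p=2\lceil\sqrt{\log k/\log\log k}\,\rceil$ in \eqref{Nmoment}, with the constant supplied by \eqref{explicit}. By Markov's inequality,
\[
|N_q(k)-ak|\le e^2\sqrt k\,(\log k)^{Cp}k^{2/p}
\]
outside an event of probability at most $k^{-2}$. The first assertion follows from the Borel--Cantelli lemma and the monotonicity of $N_q$.

Next, if $g(x)=x^s$, then $g_n(1)\to G(s)$. Applying \eqref{explicit} to the real and imaginary parts of $g$, we see that $\E\,|G(s)|^p$ is bounded on $\{\Re s>1/2+1/p\}$ for every even $p$. Almost surely, then, $|G(s)|^p|s|^{-3}$ has a finite area integral over this half-plane. The sub-mean value inequality on discs of radius $1/p$ gives $G(s)=O_p(|s|^{3/p})$ for $\Re s\ge1/2+2/p$. As $p$ is arbitrary and $\zeta_q$ is bounded for $\Re s\ge2$, the second assertion follows.
\end{proof}

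\subsection*{Helson's conjecture}
Let $\mathcal H_q^2$ be the space of series $\sum b_n\nu_n^{-s}$ with square summable coefficients. Helson's conjecture \cite{HEL69} would imply that, under \eqref{BC}, an outer function in $\mathcal H_q^2$ cannot vanish in its half-plane of convergence. It is observed in \cite[Section 3]{BKP} that $f(s)=1/\zeta_q(s+1/2+\eps)$, where $0<\eps<1/2$, is outer, because both $f^2$ and $f^{-2}$ belong to $\mathcal H_q^2$. Since $f(1/2-\eps)=0$, the next result makes $f$ a counterexample. It is proved in \cite{BKP} with Perron's formula.

\begin{proposition}
Almost surely, the Dirichlet series of $1/\zeta_q$ converges for $\Re s>1/2$.
\end{proposition}

\begin{proof}
The coefficients of this series lie in $\{-1,0,1\}$. Let $M_q(x)$ be their sum over $\nu_n\le x$. The convolution inverses $\rho_n^{-1}=(\delta_1-\delta_{q_n})*\exp^*\ell_n$ satisfy \eqref{expansion} with the sign of the middle term reversed, and $\norm{\rho_0^{-1}}_\sigma\le e$. So Lemma~\ref{moments} holds for them, with the same proof. The inverse of $\delta_1+du$ is $\delta_1-du/u$, whose distribution function $g(x)=(1-\log x)\mathbf 1_{[1,\infty)}(x)$ satisfies $|g(x)|\le x^\sigma$ for $\sigma>1/2$. Inverting \eqref{hybrid} gives
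\[
M_q(x)=(g*\rho_0^{-1}*\dots*\rho_n^{-1})(x),\qquad 1\le x<x_{n+1}.
\]
As in the proof of $(iv)$, it follows that almost surely $M_q(k)=O_\eps(k^{1/2+\eps})$ for integers $k$ and every $\eps>0$. For $k\le x\le k+1$ we have $|M_q(x)-M_q(k)|\le N_q(k+1)-N_q(k)=O_\eps(k^{1/2+\eps})$ by $(iv)$. Partial summation finishes the proof.
\end{proof}

\end{document}
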